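# Flat descent of formal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that formal smoothness descends along surjective flat morphisms of finite presentation, with no finiteness hypothesis over the base. The reason is that a flat, finitely presented morphism with formally smooth source is automatically syntomic. This extends Grothendieck's descent theorem for smooth morphisms. The result becomes false if the cover is only of finite type.

## 1. Introduction

Suppose that $f:X\to Y$ is a morphism of $S$-schemes that is surjective, flat, and locally of finite presentation. If $X$ is *smooth* over $S$, then so is $Y$ [EGA, §17.7]. The proof divides smoothness into three conditions: finite presentation, flatness, and geometric regularity of the fibers. Each of these descends along $f$, the last by the homological characterization of regular local rings.

If $X$ is only *formally smooth*, none of the three conditions is available. The quotient of a ring by an idempotent ideal is formally smooth and need not be flat. A formally smooth algebra over a field need not be reduced, even in characteristic zero [MM, Theorem 1.2]. One may still ask whether $Y$ must be formally smooth.

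A direct attempt shows where the difficulty lies. Let $T\subset T'$ be a square-zero extension of affine $S$-schemes, and suppose we wish to extend a map $T\to Y$ to $T'$. After replacing $T$ with the flat cover $T\times_YX$, we have a map to $X$, where the problem is locally solvable. To use this, however, we must first extend the cover flatly over $T'$. That is obstructed by the second cohomology of the cotangent complex $\mathbf L_{X/Y}$. The obstruction is absent when $f$ is *syntomic*, meaning flat and locally of finite presentation with local complete intersection fibers. But formal smoothness of $X$ is a condition on $\mathbf L_{X/S}$ in degrees $0$ and $1$ only, and it has no evident bearing on degree $2$.

Raynaud and Gruson [RG] proved that projectivity descends along faithfully flat maps. This shows that formal smoothness is a Zariski local property, and it also disposes of the case where $f$ is syntomic. Avramov [Av] proved an injectivity theorem for the André–Quillen homology of a flat homomorphism of noetherian local rings. Using it to descend formal smoothness is an idea of Majadas [Ma], who treats noetherian local rings with their adic topologies. Alvite, Barral, and Majadas [ABM] obtain related results for a non-noetherian notion of regular local ring. These results do not give the lifting property for arbitrary algebras with the discrete topology. We know of no earlier proof of that case, although we have not seen it recorded as a conjecture either.

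In this paper we show that $f$ is always syntomic, and deduce that $Y$ is formally smooth. Avramov's theorem gives information with coefficients in residue fields, which is ordinarily insufficient over a non-noetherian ring. We observe that the formal smoothness of $X$ allows the relevant homology to be expressed through a single map of finitely generated modules, to which Nakayama's lemma applies. The outcome is that the conormal module of $f$ is flat, and a theorem of Ferrand and Vasconcelos completes the argument.

## 2. Summary of results

All rings are commutative and unital. A morphism $X\to S$ is *formally smooth* if, for every square-zero extension $T\subset T'$ of affine $S$-schemes, each $S$-morphism $T\to X$ extends to $T'$. The following is proved in Sections 5 and 6.

**Theorem.** *Let $f:X\to Y$ be a flat morphism of $S$-schemes that is locally of finite presentation. Assume that $X$ is formally smooth over $S$. Then $f$ is syntomic. If $f$ is also surjective, then $Y$ is formally smooth over $S$.*

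The structure maps $X\to S$ and $Y\to S$ are otherwise arbitrary. In particular they need not be flat, and $\mathbf L_{X/S}$ may have homology in degrees greater than $1$.

In Section 7 we allow $Y$ to be a stack.

**Corollary.** *Let $\mathcal Y$ be a quasi-separated algebraic stack over $S$. Suppose there is a surjective, flat, locally finitely presented morphism to $\mathcal Y$ from a formally smooth $S$-scheme. Then $\mathcal Y$ is formally smooth over $S$.*

Section 8 shows that the finiteness hypothesis on $f$ cannot be relaxed. Over any field there is a faithfully flat morphism of finite type with formally smooth source whose target is not formally smooth.

## 3. Review of the cotangent complex

Complexes are indexed homologically. For a ring homomorphism $A\to B$ and a $B$-module $M$, we write
$$H_n(B/A,M)=H_n\bigl(\mathbf L_{B/A}\otimes^{\mathbf L}_BM\bigr).$$
We use the following standard facts; see [An], [Il, Chapters II–III], and [St].

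1. Homomorphisms $A\to B\to C$ give an exact triangle $\mathbf L_{B/A}\otimes^{\mathbf L}_BC\to\mathbf L_{C/A}\to\mathbf L_{C/B}$. It is natural in the sequence of rings, and so is the resulting long exact sequence in homology.

2. The cotangent complex commutes with localization and filtered colimits. If $C_0$ is flat over $B_0$ and $C=C_0\otimes_{B_0}B$, then $\mathbf L_{C/B}\simeq\mathbf L_{C_0/B_0}\otimes^{\mathbf L}_{C_0}C$.

3. If $B_0$ is noetherian and $C_0$ is a $B_0$-algebra of finite type, then $\mathbf L_{C_0/B_0}$ is represented by a complex of finitely generated free modules in non-negative degrees.

4. If $\lambda$ is a field, then $H_2(\lambda/\kappa,\lambda)=0$ for every subfield $\kappa$, and $H_2(\lambda/\mathbf Z,\lambda)=0$.

5. If $C=P/I$ with $P=B[x_1,\dots,x_n]$, then $H_1(C/B,M)$ is the kernel of the Jacobian map $I/I^2\otimes_CM\to M^n$, naturally in $M$. If $C$ is syntomic over $B$, then $\mathbf L_{C/B}$ is represented by a complex of finitely generated projective modules in degrees $1$ and $0$.

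6. The following are equivalent: $B$ is formally smooth over $A$; the group $\operatorname{Ext}^1_B(\mathbf L_{B/A},M)$ vanishes for every $M$; the module $\Omega_{B/A}$ is projective and $H_1(B/A,B)=0$.

Under the conditions of (6), the complex $\mathbf L_{B/A}$ is the direct sum of $\Omega_{B/A}$ and a complex concentrated in degrees at least $2$. A formally smooth algebra therefore satisfies the weaker condition

$$H_1(B/A,M)=0\quad\text{for every $B$-module $M$.}\tag{R}$$

Formal smoothness of a morphism of schemes can be checked on affine opens of the source and target, and it passes to such opens [St, Tag 0D0F].

If $C$ is flat and finitely presented over $B$, then there are a finitely generated $\mathbf Z$-subalgebra $B_0\subset B$ and a flat $B_0$-algebra $C_0$ of finite type with $C=C_0\otimes_{B_0}B$ [EGA, 11.2.6–11.2.7]. We call such a pair a *noetherian model*. By (2) and (3), $\mathbf L_{C/B}$ is then represented by a complex of finitely generated free $C$-modules in non-negative degrees.

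We also need three deeper results.

**Theorem** (Avramov [Av]; see also [MR, §4.2]). *Let $R\to R'$ be a flat local homomorphism of noetherian local rings, with residue fields $\kappa$ and $\lambda$. Then the natural map $H_2(\kappa/R,\lambda)\to H_2(\lambda/R',\lambda)$ is injective.*

**Theorem** (Ferrand [Fe], Vasconcelos [Va]). *Let $I$ be a proper ideal of finite projective dimension in a noetherian local ring $R$. If $I/I^2$ is free over $R/I$, then $I$ is generated by a regular sequence.*

**Theorem** (Raynaud–Gruson [RG]; see [St, Tag 05A9] for a complete proof). *Let $B\to C$ be faithfully flat. A $B$-module $N$ is projective if $N\otimes_BC$ is a projective $C$-module.*

## 4. Coefficients in a field

We begin by transferring Avramov's theorem to arbitrary base rings.

**Proposition.** *Let $A\to B\to C$ be ring homomorphisms with $C$ flat and finitely presented over $B$. If $\ell$ is the residue field of a prime of $C$, then*
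$$H_1(B/A,\ell)\to H_1(C/A,\ell)$$
*is injective.*

By the long exact sequence, it is equivalent to show that the connecting map $\partial:H_2(C/B,\ell)\to H_1(B/A,\ell)$ vanishes. Choose a noetherian model $B_0\to C_0$. The sequence $\mathbf Z\to B_0\to C_0$ maps to $A\to B\to C$, so we have a commutative square
$$
\begin{array}{ccc}
H_2(C_0/B_0,\ell)&\x040\!\!\!\!\!\!&\\[-2.2em]
\end{array}
$$
$$
\begin{array}{ccc}
H_2(C_0/B_0,\ell)&\xrightarrow{\ \partial_0\ }&H_1(B_0/\mathbf Z,\ell)\\
\downarrow&&\downarrow\\
H_2(C/B,\ell)&\xrightarrow{\ \partial\ }&H_1(B/A,\ell).
\end{array}
$$
The left vertical arrow is an isomorphism by (2). It is therefore enough to prove that $\partial_0=0$.

Let $\kappa\subset\lambda\subset\ell$ be the residue fields of the induced primes of $B_0$ and $C_0$. As $\ell$ is a direct sum of copies of $\lambda$, we may use $\lambda$ for coefficients. The sequences $\mathbf Z\to B_0\to\kappa$ and $\mathbf Z\to C_0\to\lambda$ give a commutative diagram with exact rows:
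$$
\begin{array}{ccccc}
H_2(\kappa/B_0,\lambda)&\longrightarrow&H_1(B_0/\mathbf Z,\lambda)&\longrightarrow&H_1(\kappa/\mathbf Z,\lambda)\\
\downarrow{\scriptstyle a}&&\downarrow{\scriptstyle b}&&\downarrow{\scriptstyle c}\\
H_2(\lambda/C_0,\lambda)&\xrightarrow{\ j\ }&H_1(C_0/\mathbf Z,\lambda)&\longrightarrow&H_1(\lambda/\mathbf Z,\lambda).
\end{array}
$$
The map $a$ is injective by Avramov's theorem, applied to the local rings of $B_0$ and $C_0$. The kernel of $c$ is a quotient of $H_2(\lambda/\kappa,\lambda)$, and the kernel of $j$ is a quotient of $H_2(\lambda/\mathbf Z,\lambda)$. Both vanish by (4).

Now suppose $b(\xi)=0$. Since $c$ is injective, $\xi$ is the image of some $\eta\in H_2(\kappa/B_0,\lambda)$. Then $ja(\eta)=0$, whence $\eta=0$ and $\xi=0$. Thus $b$ is injective, which says that $\partial_0=0$. ∎

## 5. The conormal module

Throughout this section, $A\to B\to C$ are ring homomorphisms, $C$ is flat and finitely presented over $B$, and $C$ satisfies (R) as an $A$-algebra. Fix a complex
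$$\cdots\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0$$
of finitely generated free $C$-modules representing $\mathbf L_{C/B}$.

Let $Z\subset F_2$ be the module of those cycles whose classes lie in the image of $H_2(C/A,C)\to H_2(C/B,C)$, and set $Q=F_2/Z$. We have no control over the size of $Z$, but $Q$ is finitely generated. The differential $d_2$ induces a map $u:Q\to F_1$.

**Lemma.** *For every $C$-module $M$ there is an isomorphism*
$$\ker(u\otimes M)\simeq\ker\bigl(H_1(B/A,M)\to H_1(C/A,M)\bigr).$$

First note that
$$H_2(C/A,C)\otimes_CM\to H_2(C/A,M)\tag{$*$}$$
is surjective. Indeed, choose an exact sequence $0\to M'\to G\to M\to0$ with $G$ free. The group $H_1(C/A,M')$ vanishes by (R). Hence $H_2(C/A,C)\otimes G=H_2(C/A,G)$ surjects onto $H_2(C/A,M)$, and this surjection factors through $(*)$.

The module $Q\otimes M$ is the quotient of $F_2\otimes M$ by the image of $Z\otimes M$. That image consists of cycles, and it contains the boundaries because $d_3(F_3)\subset Z$. Consequently
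$$\ker(u\otimes M)=\operatorname{coker}\bigl(H_2(C/A,C)\otimes M\to H_2(C/B,M)\bigr).$$
By the surjectivity of $(*)$, this is the cokernel of $H_2(C/A,M)\to H_2(C/B,M)$. The long exact sequence identifies it with the kernel in the statement. ∎

**Lemma.** *The module $N=\operatorname{coker}(d_2)$ is finitely generated and projective.*

Since $N$ is finitely presented, it suffices to show that it is free at each prime $\mathfrak q$ of $C$. Let $\ell$ be the residue field of $\mathfrak q$. The preceding lemma and the proposition of Section 4 show that $u\otimes\ell$ is injective.

By Nakayama's lemma, there is a surjection $C_{\mathfrak q}^r\to Q_{\mathfrak q}$ that becomes an isomorphism over $\ell$. The composition
$$v:C_{\mathfrak q}^r\to Q_{\mathfrak q}\to(F_1)_{\mathfrak q}$$
is then injective over $\ell$, so one of its $r\times r$ minors is a unit. The cokernel of $v$ is therefore free. But $v$ has the same image as $(d_2)_{\mathfrak q}$, so this cokernel is $N_{\mathfrak q}$. ∎

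Now choose a finite presentation $C=P/I$ with $P=B[x_1,\dots,x_n]$.

**Lemma.** *The $C$-module $I/I^2$ is flat.*

Let $M'\subset M$ be an inclusion of $C$-modules. The group $H_1(C/B,M)$ is the kernel of $N\otimes M\to F_0\otimes M$, and likewise for $M'$. Since $N$ is flat, it follows that $H_1(C/B,M')\to H_1(C/B,M)$ is injective.

Suppose that $\xi\in I/I^2\otimes M'$ maps to zero in $I/I^2\otimes M$. The image of $\xi$ under the Jacobian map is zero, since $(M')^n\to M^n$ is injective. By (5), $\xi$ is thus an element of $H_1(C/B,M')$ whose image in $H_1(C/B,M)$ vanishes. Hence $\xi=0$. ∎

We can now pass to the fibers. Let $\kappa$ be a residue field of $B$, and write $\bar P=P\otimes_B\kappa$ and $\bar C=C\otimes_B\kappa=\bar P/\bar I$. Flatness of $C$ over $B$ gives $\bar I=I\otimes_B\kappa$, and therefore
$$\bar I/\bar I^2=I/I^2\otimes_C\bar C.$$
This is a finitely generated flat module over the noetherian ring $\bar C$, so it is locally free. As $\bar P$ is regular, $\bar I$ has finite projective dimension. The theorem of Ferrand and Vasconcelos shows that $\bar I$ is generated by a regular sequence at every prime containing it. We have proved

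**Theorem 1.** *Let $A\to B\to C$ be ring homomorphisms with $C$ flat and finitely presented over $B$. If $C$ satisfies (R) over $A$, and in particular if $C$ is formally smooth over $A$, then $C$ is syntomic over $B$.*

Being syntomic is local on the source and target, so this gives the first assertion of the theorem in Section 2.

## 6. Descent

Assume now that $C$ is faithfully flat and finitely presented over $B$, and formally smooth over $A$. Put $K=\mathbf L_{B/A}\otimes_BC$. For each $C$-module $M$, the triangle in (1) gives an exact sequence
$$\operatorname{Ext}^1_C(\mathbf L_{C/A},M)\to\operatorname{Ext}^1_C(K,M)\to\operatorname{Ext}^2_C(\mathbf L_{C/B},M).$$
The first term vanishes by formal smoothness. The last vanishes by Theorem 1 and (5). Thus $\operatorname{Ext}^1_C(K,M)=0$ for all $M$.

The truncation $K\to H_0(K)$ gives another exact sequence,
$$0\to\operatorname{Ext}^1_C(H_0(K),M)\to\operatorname{Ext}^1_C(K,M)\to\operatorname{Hom}_C(H_1(K),M)\to\operatorname{Ext}^2_C(H_0(K),M).$$
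It shows first that $H_0(K)$ is projective, and then that $H_1(K)=0$. Since $C$ is flat over $B$, we have
$$H_0(K)=\Omega_{B/A}\otimes_BC,\qquad H_1(K)=H_1(B/A,B)\otimes_BC.$$
Faithful flatness gives $H_1(B/A,B)=0$, and the theorem of Raynaud and Gruson shows that $\Omega_{B/A}$ is projective. By (6), $B$ is formally smooth over $A$.

For the global statement, let $f:X\to Y$ be surjective, flat, and locally of finite presentation, with $X$ formally smooth over $S$. Given $y\in Y$, choose $x\in X$ above it. Choose affine neighborhoods
$$\operatorname{Spec}C\to\operatorname{Spec}B\to\operatorname{Spec}A$$
of $x$, of $y$, and of their image in $S$. The image of the first map is open, so it contains a principal open neighborhood $D(b)$ of $y$. Then $B_b\to C_b$ is faithfully flat and finitely presented, and $C_b$ is formally smooth over $A$. By the affine case, $B_b$ is formally smooth over $A$. Since formal smoothness is Zariski local, we obtain

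**Theorem 2.** *Let $X\to Y$ be a morphism of $S$-schemes that is surjective, flat, and locally of finite presentation. If $X$ is formally smooth over $S$, then so is $Y$.*

*Remark.* Condition (R) descends as well. Suppose that $C$ satisfies (R) over $A$ and is faithfully flat and finitely presented over $B$. Theorem 1 gives $H_2(C/B,-)=0$. For any $B$-module $M$, the module $H_1(B/A,M)\otimes_BC$ therefore embeds in $H_1(C/A,M\otimes_BC)=0$.

## 7. Algebraic stacks

Let $\mathcal Y$ be a quasi-separated algebraic stack over $S$. Let $X\to\mathcal Y$ be surjective, flat, and locally of finite presentation, where $X$ is a formally smooth $S$-scheme.

Choose a smooth surjection $U\to\mathcal Y$ and an étale surjection $V\to X\times_{\mathcal Y}U$, with $U$ and $V$ schemes. Then $V$ is smooth over $X$, hence formally smooth over $S$. Theorem 2, applied to $V\to U$, shows that $U$ is formally smooth over $S$.

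It remains to deduce the lifting property for $\mathcal Y$. Let $T=\operatorname{Spec}R$, let $T\subset T'$ be a square-zero extension over $S$ with ideal $J$, and let $y:T\to\mathcal Y$ be an $S$-morphism. By Olsson's theorem [Ol, Theorem 1.5], $y$ extends to $T'$ if and only if a class in $\operatorname{Ext}^1(\mathrm Ly^*\mathbf L_{\mathcal Y/S},J)$ vanishes. This group is $\operatorname{Ext}^1_R(E,J)$, where $E$ is the complex of $R$-modules corresponding to $\tau_{\le1}\mathrm Ly^*\mathbf L_{\mathcal Y/S}$.

There is a faithfully flat étale map $R\to R_1$ over which $y$ lifts to a map $w:\operatorname{Spec}R_1\to U$. The transitivity triangle of $U\to\mathcal Y\to S$ shows that
$$E\otimes_RR_1\simeq\bigl[w^*\Omega_{U/S}\to w^*\Omega_{U/\mathcal Y}\bigr],$$
in degrees $0$ and $-1$. Both terms are locally projective, hence projective. In particular $E$ has homology only in those two degrees, so it is represented by a complex $[E_0\to E_{-1}]$ with $E_{-1}$ free.

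For every $R_1$-module $M$, we have
$$\operatorname{Ext}^1_{R_1}(E_0\otimes R_1,M)\simeq\operatorname{Ext}^1_{R_1}(E\otimes R_1,M)=0.$$
Thus $E_0\otimes R_1$ is projective, and so is $E_0$, by descent. It follows that $\operatorname{Ext}^1_R(E,J)=0$, and $y$ extends. This proves

**Theorem 3.** *A quasi-separated algebraic stack over $S$ is formally smooth if it admits a surjective, flat, locally finitely presented morphism from a formally smooth $S$-scheme.*

## 8. Covers that are not finitely presented

**Proposition.** *Over any field $k$, there is a faithfully flat homomorphism of finite type $B\to C$ such that $C$ is formally smooth over $k$ and $B$ is not.*

Let $\omega_1$ be the first uncountable ordinal, and let $A$ be the ring of locally constant $k$-valued functions on the compact space $[0,\omega_1]$. Let $I\subset A$ be the ideal of functions vanishing at $\omega_1$. The ring $A$ is a filtered union of finite products of copies of $k$. It is therefore formally étale over $k$, and each of its local rings is $k$. Set
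$$B=A+xI[x]\subset C=A[x].$$
Then $C$ is formally smooth over $k$, and it is generated over $B$ by $x$. After localizing at a prime of $A$, the inclusion becomes either the identity of $k[x]$ or the inclusion $k\subset k[x]$. It is thus faithfully flat.

Use the augmentation $x\mapsto0$ to make $A$ a $B$-algebra. Since $I^2=I$, we have $\Omega_{B/k}\otimes_BA\simeq I$. If $B$ were formally smooth, $I$ would be projective. A projective module over a von Neumann regular ring is a direct sum of cyclic modules [Ka], so $I$ would be generated by orthogonal idempotents. This would partition $[0,\omega_1)$ into compact open subsets. The partition would be finite, because every sequence in $[0,\omega_1)$ has an accumulation point there. But $[0,\omega_1)$ is not compact. ∎

*Remark.* In characteristic $p$ there is also a countable example in which the cover is integral. Let
$$B=\bigcup_{n\ge0}\mathbf F_p[t,x/t^n],$$
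and let $C$ be its perfection. Each term in the union is a polynomial ring, so $C$ is faithfully flat over $B$. As $C$ is perfect, it is formally étale over $\mathbf F_p$. However, the map $B\to\mathbf F_p[t]$ sending every $x/t^n$ to zero gives
$$\Omega_{B/\mathbf F_p}\otimes_B\mathbf F_p[t]\simeq\mathbf F_p[t]\oplus\mathbf F_p[t,t^{-1}],$$
which is not projective.
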